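\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
{\theorembodyfont{\itshape}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{proposition}[lemma]{Proposition.}}
{\theorembodyfont{\rmfamily}
\newtheorem{example}[lemma]{Example.}}

\newcommand{\pf}{\noindent{\it Proof.}\enspace}
\newcommand{\pfof}[1]{\noindent{\it Proof of Theorem #1.}\enspace}
\newcommand{\epf}{\quad$\square$\par\bigskip}
\newcommand{\mainthm}[2]{\par\bigskip\noindent{\bf Theorem #1.}\enspace{\it #2}\par\bigskip}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
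\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\begin{center}
{\LARGE\bf Quasi-Projective Reduction}

\medskip

{\LARGE\bf of Arbitrary Varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
\noindent A'Campo-Neuen and Hausen characterized the toric varieties that admit a universal regular map to a quasi-projective variety. We extend their criterion to all irreducible complex varieties, normal or not, and to quotients by arbitrary groups. We construct a class of maps, called generic models, and show that the universal map exists if and only if any one generic model has open image. Moreover, every normal surface has such a universal map, and the toric theorem holds verbatim for spherical varieties. On the other hand, we present a smooth rational threefold for which no map is universal, even if factorizations are required only near the image.
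\end{abstract}

\section*{Introduction}

A {\it quasi-projective reduction} of a complex variety $X$ is an initial object among the regular maps from $X$ to quasi-projective varieties. This notion is due to A'Campo-Neuen and Hausen \cite{AH1}. For toric $X$ they constructed the corresponding universal map in the toric category, and they proved that $X$ has a quasi-projective reduction precisely when this toric map is surjective. The purpose of this article is to remove the toric hypothesis.

Our result is easiest to state for normal $X$. The {\it semiample cone} of $X$ is the convex cone in $H^2(X,\QQ)$ generated by the Chern classes of the globally generated line bundles.

\mainthm{1}{Every normal variety $X$ admits a dominant regular map $q\colon X\to Y$ to a normal locally closed subvariety $Y\subset\PP_n$ such that
\begin{enumerate}
\item[\rm(a)] every regular map from $X$ to a quasi-projective variety is constant on the fibres of $q$,
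\item[\rm(b)] $c_1(q^*\cO(1))$ lies in the relative interior of the semiample cone.
\end{enumerate}
Given any such $q$, the variety $X$ has a quasi-projective reduction if and only if $q(X)$ is open in $Y$. In that case $q\colon X\to q(X)$ is the reduction.}

Condition (b) cannot be omitted, not even for smooth toric threefolds (see \ref{square}).

Now let $X$ be any variety, and let a group $H$ act on $X$ by automorphisms. An {\it $H$-invariant quasi-projective reduction} is an initial object among the $H$-invariant regular maps to quasi-projective varieties. For quasi-projective $X$ this is a quotient in the quasi-projective category. Bia\l ynicki-Birula asked when a subtorus action on a quasi-projective toric variety has such a quotient, and this was answered in \cite{AH1}.

To treat all $X$ and $H$, we replace $H^2(X,\QQ)$ in Section~1 by a finite-dimensional space of numerical classes which takes into account the action and the non-normal locus. Maps with the properties corresponding to those in Theorem~1 are called {\it generic models}. Our main result is the following (see Section~2 for the proofs):

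\mainthm{2}{Let a group $H$ act on a variety $X$. Then generic models exist. If $q\colon X\to Y$ is any one of them, then $X$ has an $H$-invariant quasi-projective reduction if and only if $q(X)$ is open in $Y$. In that case $q\colon X\to q(X)$ is the reduction.}

In small dimension there is no obstruction:

\mainthm{3}{If $X$ is normal and its generic models have dimension at most two, then $X$ has an $H$-invariant quasi-projective reduction. In particular, every normal surface has a quasi-projective reduction.}

The bound is optimal by \cite[Example 3.1]{AH1}, and we show in \ref{surface} that normality is needed. For spherical varieties the test map can be chosen canonically:

\mainthm{4}{Let $G$ be a connected reductive group, $X$ a spherical $G$-variety and $H\subset G$ a closed normal subgroup. Among the $G$-equivariant, $H$-invariant regular maps from $X$ to quasi-projective $G$-varieties there is a universal one, $q\colon X\to Y$, and $Y$ is spherical. The variety $X$ has an $H$-invariant quasi-projective reduction if and only if $q$ is surjective, and then $q$ is the reduction.}

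Taking for $G$ a torus, we recover the criteria of \cite{AH1}. The toric reduction has one more property, see \cite[Proposition 2.1]{AH1}: even if it is not surjective, every regular map to a quasi-projective variety factors through a neighbourhood of its image. A map with this property exists whenever the section rings of the line bundles on $X$ are finitely generated (see \ref{sectionring}). In \ref{threefold} we construct a smooth rational threefold that has no such map. So this part of the toric theory does not extend to all varieties.

Let us mention the closest earlier work. In \cite{AH3} the criterion of \cite{AH1} was carried over to divisorial targets, the source still being toric. In \cite{AH2} quotients of toric varieties by subtori of codimension at most two were shown to exist among all separated varieties. Factorization near the image is the basic idea of Bia\l ynicki-Birula's dense constructible subsets \cite{BB}. Arzhantsev, Celik and Hausen \cite[Theorem 1.2]{ACH} proved an open image criterion for categorical quotients of normal varieties, assuming that every invariant hypersurface is the zero set of an invariant function. Our proof that openness is necessary follows theirs: one separates as many points as possible and applies Zariski's Main Theorem. The new ingredients here are the numerical condition, the finiteness statement \ref{finite} which guarantees that it can be met, and the factorization result \ref{factor}.

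\section*{Notation}

A {\it variety} is an irreducible, reduced, separated scheme of finite type over $\CC$. We write $X^\nu$ for the normalization of $X$. A {\it curve in $X$} is a regular map $\gamma\colon C\to X$ from a smooth irreducible curve, and $\ov C$ is the smooth completion of $C$. After passing to a finite cover of $C$, a curve can be lifted along any proper surjection.

Throughout, $H$ is an abstract group acting on a variety $X$ by automorphisms. An {\it invariant map} is an $H$-invariant regular map from $X$ to a quasi-projective variety. A dominant invariant map is called a {\it model}. For a model $q\colon X\to Y$ we set
$$\cA_q:=(q_*\cO_X)^H.$$
This is a quasi-coherent $\cO_Y$-algebra. For an invariant map $f\colon X\to\PP_n$ the bundle $f^*\cO(1)$ carries a natural $H$-linearization. If $f'\colon X\to\PP_m$ is a second one, then $f\otimes f'$ denotes $(f,f')$ followed by the Segre embedding.

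Divisors have rational coefficients, and $\equiv$ denotes numerical equivalence. We use resolution of singularities freely, as well as the {\it Negativity Lemma} \cite[Lemma 3.39]{KM}: Let $\pi$ be a proper birational morphism of normal varieties and $E$ a $\QQ$-Cartier divisor such that $\pi_*E=0$ and $-E$ is $\pi$-nef. Then $E$ is effective, and $\Supp E$ is a union of fibres of $\pi$. In particular, $E=0$ if $E$ has degree zero on all curves contracted by $\pi$.

\section{Construction of Generic Models}

Consider the following conditions on a model $q\colon X\to Y$:
\begin{enumerate}
\item[(G1)] Every invariant map is constant on the fibres of $q$.
\item[(G2)] $\cO_Y$ is integrally closed in $\cA_q$.
\end{enumerate}
Each invariant map $f$ defines a closed subset $\{(x,x');\ f(x)=f(x')\}$ of $X\times X$, and the intersection of all these sets is the intersection of finitely many. Taking the product of the corresponding maps, we obtain a model $q$ satisfying (G1).

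If $f\colon X\to Z$ is any other model, then the closure of $(q,f)(X)$ projects generically injectively, hence birationally, to $Y$. So the field $K:=q^*\CC(Y)$ contains $f^*\CC(Z)$. In particular, $K$ does not depend on $q$.

To formulate the third condition we need some preparation. The letter $W$ always stands for a smooth projective variety with function field $K$. To {\it enlarge} $W$ means to replace it by another such variety dominating it and to pull back all divisors. Let $N^1(K)$ be the direct limit of the spaces $N^1(W)$ of divisors modulo numerical equivalence.

An invariant map $f\colon X\to\PP_n$ induces a rational map $f_W$ from $W$ to $\PP_n$, which is regular for large $W$. Let $\cP\subset N^1(K)$ be the $\QQ$-span of the classes of all the bundles $f_W^*\cO(1)$. Call a divisor on $W$ {\it admissible} if it is numerically equivalent to a rational combination of bundles $f_W^*\cO(1)$ with $f_W$ regular on $W$. Any divisor with class in $\cP$ becomes admissible after enlarging $W$.

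Let $X_W$ be the normalized closure of the graph of the rational map from $X$ to $W$, with projections
$$\mu\colon X_W\to X,\qquad g\colon X_W\to W.$$
Then $\mu$ is proper and birational, $g$ is dominant, and $f_W\circ g=f\circ\mu$ whenever $f_W$ is regular. We are interested in divisors $E$ on $W$ such that
\begin{enumerate}
\item[(B1)] $g(X_W)\cap\Supp E=\emptyset$.
\end{enumerate}
For such an $E$ and a curve $\gamma\colon C\to X_W$, let $E(\gamma)$ be the pullback of $E$ under the extension $\ov C\to W$ of $g\circ\gamma$. We call $E$ a {\it boundary divisor} if in addition
\begin{enumerate}
\item[(B2)] $E(\gamma_1)=E(\gamma_2)$ for all $\gamma_1,\gamma_2\colon C\to X_W$ with $\mu\circ\gamma_1=\mu\circ\gamma_2$.
\end{enumerate}
An equation $E(\gamma_1)=E(\gamma_2)$ may be checked after shrinking $C$ or passing to a finite cover. Both conditions persist when $W$ is enlarged, so the classes of boundary divisors form a subspace $\cB\subset N^1(K)$. We set
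$$\cN:=\cP/(\cP\cap\cB)$$
and write $[f]\in\cN$ for the class of $f_W^*\cO(1)$. Since $[f\otimes f']=[f]+[f']$, the non-negative rational multiples of the classes $[f]$ form a convex cone $\cC$, which spans $\cN$. A model $q\colon X\to Y$ is called {\it generic} if it satisfies (G1), (G2) and
\begin{enumerate}
\item[(G3)] There is a locally closed embedding $\imath\colon Y\to\PP_n$ such that $[\imath\circ q]$ lies in the interior of $\cC$.
\end{enumerate}

\begin{lemma}\label{bundle}
The class $[f]$ depends only on the $H$-linearized bundle $f^*\cO(1)$.
\end{lemma}

\pf Let $f$ and $f'$ be given by two systems of invariant sections of the same bundle. Both systems together define an invariant map $F\colon X\to\PP_r$. The map $f$ is $F$ followed by a linear projection whose centre $\Pi$ does not meet $F(X)$. For large $W$ the scheme $E:=F_W^{-1}(\Pi)$ is a divisor, and $f_W^*\cO(1)\cong F_W^*\cO(1)(-E)$. Since $F_W\circ g=F\circ\mu$, the divisor $E$ satisfies (B1), and $E(\gamma)$ depends only on $\mu\circ\gamma$. Hence $[f]=[F]$. In the same way, $[f']=[F]$. \epf

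The next lemma shows that (B2) matters only for non-normal $X$.

\begin{lemma}\label{lifts}
Let $E$ be admissible and satisfy {\rm(B1)}. If $\gamma_1,\gamma_2\colon C\to X_W$ induce the same curve in $X^\nu$, then $E(\gamma_1)=E(\gamma_2)$.
\end{lemma}

\pf Let $\Omega$ be an algebraic closure of $\CC(C)$. The $\gamma_i$ define two $\Omega$-points in one geometric fibre of $X_W\to X^\nu$. This fibre is projective, and it is connected because $X^\nu$ is normal. So the two points are joined by a chain of irreducible complete curves in the fibre. Replacing $C$ by an open subset of a finite cover and treating one link at a time, we may assume that both points come from $\CC(C)$-points of a smooth, geometrically irreducible, projective curve over $\CC(C)$ mapping into the fibre.

This curve is the generic fibre of a smooth projective surface $S\to\ov C$ with connected fibres. After blowing up, we have a regular map $S\to W$ which restricts on two sections to the extensions of the $g\circ\gamma_i$. By (B1), the pullback $E_S$ of $E$ is defined and supported in finitely many fibres. Every regular $f_W$ is constant on the fibres of $S\to\ov C$, since $f_W\circ g=f\circ\mu$. As $E$ is admissible, $E_S$ has degree zero on each component of each fibre. By Zariski's Lemma \cite[III.8.2]{BHPV}, it is a rational combination of whole fibres. Hence its restrictions to the two sections agree. \epf

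\begin{proposition}\label{finite}
The vector space $\cN$ has finite dimension.
\end{proposition}

\pf In a first step we deal with (B1). For a divisor $E$ on $W$ let $E_X$ be the push-forward of $g^*E$ to $X^\nu$. It is unchanged when $W$ is enlarged. Fix one variety $W_0$. The rational map from $X^\nu$ to $W_0$ is defined in codimension one and flat on a dense open set. So only finitely many prime divisors $D_1,\ldots,D_r$ of $X^\nu$ have an image of codimension at least two in $W_0$.

If $W$ dominates $W_0$, then $E$ is uniquely the sum of the pullback of a divisor $E_0$ on $W_0$ and an exceptional divisor $F$, and $F_X$ is a combination of the $D_i$. The pair consisting of the class of $E_0$ and of $F_X$ depends linearly on $E$ and lies in $N^1(W_0)\times\QQ^r$. If it vanishes, then $E\equiv F$ and $F_X=0$. Consequently, the classes in $\cP$ represented by a divisor $E$ with $E_X=0$ form a subspace $\cP_1$ of finite codimension in $\cP$.

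Given such an $E$, enlarge $W$ so that $E$ is admissible and its positive and negative parts have disjoint supports. The latter is achieved by blowing up the scheme-theoretic intersection of the two parts of an integral multiple of $E$. Now $g^*E$ is exceptional over $X^\nu$ and has degree zero on all curves contracted by $X_W\to X^\nu$. The Negativity Lemma gives $g^*E=0$. Since the two parts of $E$ are disjoint, (B1) follows.

In a second step we bound the dimension of the image of $\cP_1$ in $\cN$. Fix a resolution $\wh X\to X$, and let $\Gamma_1,\ldots,\Gamma_t$ be the irreducible components of $\wh X\times_X\wh X$, with their reduced structure. For each $j$ fix a smooth projective variety $\ov\Gamma_j$ containing a dense open subset $\Gamma_j^0$ of $\Gamma_j$ as an open subset. Let $b$ be the total number of prime divisors in the sets $\ov\Gamma_j\setminus\Gamma_j^0$. By the first step it suffices to prove the following: in any finite-dimensional space $\cE$ of admissible divisors on some $W$ satisfying (B1), the boundary divisors have codimension at most $b$.

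Each local ring of the scheme $\wh X$ is regular, hence dominated by a valuation ring of $\CC(X)$ with the same residue field. By the valuative criterion for $X_W\to X^\nu$, the two maps $\Gamma_j\to X^\nu$ therefore lift to rational maps $\alpha_1,\alpha_2$ from $\Gamma_j$ to $X_W$. Choose a proper birational morphism $\Gamma_j'\to\Gamma_j$ such that the $\alpha_i$ are regular on $\Gamma_j'$. We may arrange that $\Gamma_j'$ is open in a smooth projective variety $\ov\Gamma{}_j'$ which dominates $\ov\Gamma_j$ and on which the $g\circ\alpha_i$ extend to regular maps $a_i\colon\ov\Gamma{}_j'\to W$. For $E\in\cE$ set
$$d_j(E):=a_1^*E-a_2^*E.$$
By (B1), this divisor is defined and does not meet $\Gamma_j'$. It is numerically trivial, because $E$ is admissible and $f_W\circ a_1=f_W\circ a_2$ for all regular $f_W$.

The push-forward of $d_j(E)$ to $\ov\Gamma_j$ is supported outside $\Gamma_j^0$. Hence all these push-forwards vanish on a subspace of $\cE$ of codimension at most $b$. For $E$ in this subspace, the Negativity Lemma yields $d_j(E)=0$ for all $j$.

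We check (B2) for such an $E$. Let $\mu\circ\gamma_1=\mu\circ\gamma_2$. After a finite cover, the induced curve in $X^\nu\times_XX^\nu$ lifts to a curve $\beta$ in some $\Gamma_j'$. Lemma~\ref{lifts} gives $E(\gamma_i)=E(\alpha_i\circ\beta)$. So $E(\gamma_1)-E(\gamma_2)$ is the pullback of $d_j(E)=0$. \epf

\begin{lemma}\label{affine}
Let $q\colon X\to Y$ be a model satisfying {\rm(G1)} and {\rm(G3)}, and let $\cA\subset\cA_q$ be a quasi-coherent $\cO_Y$-subalgebra of finite type. Then the induced map $q'\colon X\to\Spec_Y\cA$ is a model satisfying {\rm(G1)} and {\rm(G3)}.
\end{lemma}

\pf Let $\imath$ be as in (G3). Since $\Spec_Y\cA\to Y$ is affine, the pullback of $\imath^*\cO(1)$ is ample. So for some $k>0$ its $k$-th power defines an embedding $\imath'$. Lemma~\ref{bundle} gives $[\imath'\circ q']=k[\imath\circ q]$. The other assertions are clear. \epf

\begin{proposition}\label{exist}
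Generic models exist.
\end{proposition}

\pf By Proposition~\ref{finite} there are invariant maps $f_1,\ldots,f_r$ to projective spaces whose classes span $\cN$. We may assume that $f_1$ has the fibres required in (G1). The class of $f:=f_1\otimes\cdots\otimes f_r$ lies in the interior of $\cC$. So the model $q\colon X\to Y:=\ov{f(X)}$ satisfies (G1) and (G3). The integral closure of $\cO_Y$ in $\cA_q$ is finite over $\cO_Y$, as it lies in a finite extension of $\CC(Y)$. Applying Lemma~\ref{affine} to it, we achieve (G2). \epf

In the situation of Theorem 1, condition (G3) can be tested in cohomology:

\begin{proposition}\label{cohom}
Let $X$ be normal and $H$ trivial. Then $c_1(f^*\cO(1))\mapsto[f]$ defines a linear map from the span of the semiample cone onto $\cN$.
\end{proposition}

\pf Collecting the terms of a linear relation by means of Segre products, we only have to show that $[f]=[f']$ if $L:=f^*\cO(1)\otimes f'^*\cO(-1)$ has vanishing rational Chern class.

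Choose a resolution $\varrho\colon\wh X\to X$ with $\wh X$ open in a smooth projective variety $\ov X$. The kernel of $H^2(\ov X,\QQ)\to H^2(\wh X,\QQ)$ is spanned by the prime divisors in $\ov X\setminus\wh X$. So for some $k>0$ the bundle $\varrho^*L^k$ is the restriction of some $M\in\Pic^0(\ov X)$. The elements of $\Pic^0(\ov X)$ that are trivial on the normalization of every complete curve contracted by $\varrho$ form a closed subgroup containing $M$. Let $B$ be its identity component. Replacing $k$ by a multiple, we may assume $M\in B$.

Consider the map $\ov X\to{\rm Alb}(\ov X)\to B^\vee$ to the dual abelian variety. It is constant on the curves just mentioned, hence on the connected fibres of $\varrho$. Since $\varrho_*\cO_{\wh X}=\cO_X$, it descends to a regular map $a\colon X\to B^\vee$, and $L^k\cong a^*M'$ with some $M'\in\Pic^0(B^\vee)$. Choose $\Theta$ on $B^\vee$ such that $\Theta$ and $\Theta\otimes M'$ are very ample. Let $F$ and $F'$ be the compositions of $a$ with the associated embeddings. Then $F_W^*\cO(1)\equiv F_W'^*\cO(1)$, so $[F]=[F']$. Lemma~\ref{bundle} gives $k[f]+[F]=k[f']+[F']$, and the claim follows. \epf

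\section{Proof of the Theorems}

Let $q\colon X\to Y$ be a model. It induces a map $X^\nu\to Y^\nu$, which may miss some of the points lying over a given $y\in q(X)$. We reach these points by means of the closure $\Lambda\subset Y^\nu\times_YY^\nu$ of the image of $X^\nu\times_XX^\nu$.

\begin{lemma}\label{connected}
Assume {\rm(G2)}. If the fibre of $\nu\colon Y^\nu\to Y$ over a point $y$ is the disjoint union of non-empty sets $I$ and $J$, then $\Lambda$ meets $I\times J$.
\end{lemma}

\pf Regard $\cO_{X^\nu}$ as a sheaf on $X$. By (G2), the sequence
$$0\to\cO_Y\to\nu_*\cO_{Y^\nu}\to q_*(\cO_{X^\nu}/\cO_X)$$
is exact, and it stays exact under flat base change. Since $\nu$ is finite, there is an \'etale neighbourhood $(V,v)\to(Y,y)$ such that $Y^\nu\times_YV$ is a disjoint union of open sets $V_I$ and $V_J$ with fibres $I$ and $J$ over $v$.

Suppose that $\Lambda$ does not meet $I\times J$. As $\Lambda$ is finite over $Y$, we can shrink $V$ so that $\Lambda\times_YV$ does not meet $V_I\times_VV_J$. Then the inverse images of $V_I$ and $V_J$ in $X^\nu\times_YV$ have disjoint images in $X\times_YV$. These images are closed and cover $X\times_YV$. So the characteristic function of $V_I$ induces a regular function on $X\times_YV$. By exactness it comes from $V$. But it takes two values over $v$, a contradiction. \epf

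The following factorization result is the central step:

\begin{proposition}\label{factor}
Let $q\colon X\to Y$ be a generic model, and let $U\subset Y$ be open such that $U\setminus q(X)$ is empty or of codimension at least two. Then for every invariant map $f\colon X\to Z$ there are an open neighbourhood $V$ of $U\cap q(X)$ and a regular map $h\colon V\to Z$ with $f=h\circ q$ on $q^{-1}(V)$.
\end{proposition}

\pf Since we are free to shrink $V$, we may assume $Z=\PP_m$. View $Y$ as a subvariety of $\PP_n$ by an embedding as in (G3). Then $a[q]=b[f]+[f']$ holds with positive integers $a,b$ and some invariant map $f'$. It suffices to factor $f^{\otimes b}\otimes f'$. So we may assume $[f]=a[q]$. This means that for a suitable $W$ the maps $q_W\colon W\to\ov Y\subset\PP_n$ and $f_W$ are regular, and there is a boundary divisor
$$E\equiv a\,q_W^*\cO(1)-f_W^*\cO(1).$$
Let $\pi\colon W\to\ov Y{}^\nu$ be the birational morphism induced by $q_W$. Then $-E$ is $\pi$-nef.

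Call a point $z\in Y^\nu$ {\it good} if $\pi^{-1}(z)$ does not meet $\Supp E$. Call it {\it bad} if $\pi^{-1}(z)\subset\Supp E$ and one of $E$, $-E$ is effective near $\pi^{-1}(z)$. We claim:
\begin{enumerate}
\item[$(*)$] If $y\in q(X)$ and each point of $\nu^{-1}(y)$ is good or bad, then all of them are good.
\end{enumerate}
Indeed, some point of $\nu^{-1}(y)$ lies in $\pi(g(X_W))$. By (B1) it is not bad, so it is good. If there were also bad points over $y$, Lemma~\ref{connected} would give $(z_1,z_2)\in\Lambda$ with $z_1$ good and $z_2$ bad. Now $\Lambda$ is also the closure of the image of $X_W\times_XX_W$. So there are curves $\gamma_1,\gamma_2\colon C\to X_W$ with $\mu\circ\gamma_1=\mu\circ\gamma_2$ and a point $c\in\ov C$ at which $\pi\circ g\circ\gamma_i$ has the limit $z_i$. The coefficient of $c$ is zero in $E(\gamma_1)$ and non-zero in $E(\gamma_2)$. This contradicts (B2) and proves $(*)$.

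We apply $(*)$ twice. First, let $y$ be a general point of a prime divisor of $U$. Then $y\in q(X)$. Moreover, $\pi$ is an isomorphism near each point over $y$, and each such point lies on at most one component of $E$. So $(*)$ applies. It follows that $\pi_*E$ vanishes on $\nu^{-1}(U)$. By the Negativity Lemma, every point of $\nu^{-1}(U)$ is now good or bad. Using $(*)$ again, we see that the open set
$$V:=U\setminus q_W(\Supp E)$$
contains $U\cap q(X)$.

The divisor $E$ has degree zero on every complete curve in a fibre of $q_W$ over $V$. So $f_W$ contracts all these curves. Hence the image $V'\subset V\times\PP_m$ of $q_W^{-1}(V)$ under $(q_W,f_W)$ is finite over $V$. The map $(q,f)\colon q^{-1}(V)\to V'$ is dominant and $H$-invariant. Thus (G2) shows that $V'\to V$ is an isomorphism, and $V'$ is the graph of the required map $h$. \epf

\pfof{2} Generic models exist by Proposition~\ref{exist}. Let $q\colon X\to Y$ be one of them. If $q(X)$ is open, then Proposition~\ref{factor} with $U=q(X)$ shows that every invariant map factors through $X\to q(X)$. The factorization is unique by surjectivity.

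Conversely, let $p\colon X\to X'$ be an $H$-invariant quasi-projective reduction. Then $p$ is surjective: if it missed a point $x'$, the identity of $X'$ would factor through $X'\setminus\{x'\}$. Write $q=\alpha\circ p$. By (G1), the map $\alpha$ is injective. By (G2), the sheaf $\cO_Y$ is integrally closed in $\alpha_*\cO_{X'}\subset\cA_q$. Zariski's Main Theorem says that a quasi-finite separated morphism embeds its source as an open subset of the relative normalization of its target. So $\alpha$ is an open embedding, and $q(X)=\alpha(X')$ is open. \epf

\pfof{1} The space $H^2(X,\QQ)$ has finite dimension. So we obtain $q$ as in Proposition~\ref{exist}: take a Segre product of maps, one of which satisfies (a) and whose Chern classes span the same space as the semiample cone. Then normalize the closure of the image and embed it by a power of the pullback of $\cO(1)$.

By Theorem 2 it remains to see that every $q$ as in the statement is generic. Condition (G1) is (a). The integral closure of $\cO_Y$ in $\cA_q$ defines a model which is finite over $Y$ and has function field $K=\CC(Y)$. As $Y$ is normal, (G2) follows. Finally, the linear surjection of Proposition~\ref{cohom} maps the semiample cone onto $\cC$, so (b) implies (G3). \epf

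Call a model $q\colon X\to Y$ a {\it weak reduction} if every invariant map has the form $h\circ q$ with $h$ regular on an open neighbourhood of $q(X)$.

\begin{lemma}\label{weak}
Let $q\colon X\to Y$ be a generic model such that $\cA_q$ is of finite type. Then $q'\colon X\to Y':=\Spec_Y\cA_q$ is a generic model and a weak reduction, and $Y'\setminus q'(X)$ is empty or of codimension at least two.
\end{lemma}

\pf We have $\cA_{q'}=\cO_{Y'}$, so $q'$ is generic by Lemma~\ref{affine}. Suppose that $q'(X)$ misses a dense open subset of a prime divisor $D\subset Y'$. Choose an affine open $V$ meeting $D$ such that $V\cap D$ is disjoint from $q'(X)$ and is the zero set of some $t\in\cO(V)$. Then $1/t$ lies in $\cA_{q'}(V)=\cO(V)$, which is absurd. This proves the statement on the codimension. Now apply Proposition~\ref{factor} with $U=Y'$. \epf

\pfof{3} Let $q\colon X\to Y$ be generic, $V\subset Y$ affine and open, and $X_0$ the smooth locus of $q^{-1}(V)$. Every element of $\cA_q(V)$ belongs to a quasi-coherent subalgebra of $\cA_q$ of finite type. Such a subalgebra defines a model, so $\cA_q(V)\subset K$. Since $X$ is normal, we obtain $\cA_q(V)=K\cap\cO(X_0)$.

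By the Jouanolou--Thomason device \cite[Proposition 4.4]{We}, the smooth variety $X_0$ is the base of a Zariski locally trivial bundle of affine spaces whose total space $X_1$ is affine. Then $\cA_q(V)=K\cap\cO(X_1)$. Zariski's theorem \cite{Za1} states that the intersection of a normal affine $\CC$-algebra with a subfield of its quotient field of transcendence degree at most two over $\CC$ is finitely generated. So Lemma~\ref{weak} applies. As $\dim Y'\le2$, the set $Y'\setminus q'(X)$ is finite. Hence $q'(X)$ is open, and Theorem 2 gives the assertion. \epf

\begin{proposition}\label{sectionring}
Let $H$ be a reductive algebraic group acting regularly on $X$. Let $q\colon X\to Y$ be generic, $\imath$ as in {\rm(G3)}, and $L:=(\imath\circ q)^*\cO(1)$. If $R:=\bigoplus_{k\ge0}H^0(X,L^k)$ is finitely generated, then $X\to\Proj R^H$ is a weak reduction. It becomes a generic model when $\Proj R^H$ is replaced by a suitable open neighbourhood of the image.
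\end{proposition}

\pf The algebra $R^H$ is finitely generated because $H$ is reductive. Cover $Y$ by affine sets $Y_s$, where $s$ is a homogeneous polynomial of positive degree. Then $\cA_q(Y_s)$ is the degree zero part of $R^H[s^{-1}]$. So $\cA_q$ is of finite type, and $\Spec_Y\cA_q$ is an open subset of $\Proj R^H$. Now use Lemma~\ref{weak}. \epf

\pfof{4} Choose a generic model, and let $L$ and $R$ be as above. Some power of any line bundle on a normal $G$-variety is $G$-linearizable \cite[Proposition 2.4]{KKLV}. So, composing $\imath$ with a Veronese embedding, we may fix a $G$-linearization of $L$. The total space of $L^{-1}$ is spherical for $G\times\CC^*$ and has $R$ as its ring of functions. The ring of functions of a spherical variety is finitely generated, see \cite{Kn}. Moreover, $H$ is reductive. So Proposition~\ref{sectionring} applies.

The invariants $R^H$ refer to the natural $H$-linearization, and we have to check that they are $G$-stable. Let $s_j$ be the non-zero coordinate sections of $L$. They have no common zero, and their quotients are $H$-invariant. So in the $G$-linearization we have $h\cdot s_j=c_hs_j$ for $h\in H$, with a unit $c_h$ on $X$ independent of $j$.

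By Rosenlicht's theorem, every unit on $X$ is a $G$-eigenfunction. Sending $h$ to the weight of $c_h$ defines a homomorphism from $H$ to the character lattice of $G$. Its image is finite, since the $h\cdot s_j$ span a finite-dimensional space. So it is trivial. As $G$ has a dense orbit, the $c_h$ are constants. Thus $R^H$ consists in degree $k$ of the $H$-eigenvectors of weight $h\mapsto c_h^k$ for the $G$-linearization. Now $G$ permutes the finitely many $H$-eigenspaces of any finite-dimensional $G$-module. Being connected, it preserves each of them. Hence $R^H$ is $G$-stable.

It follows that $q\colon X\to\Proj R^H$ is a dominant equivariant map to a normal $G$-variety. So $\Proj R^H$ is spherical and has only finitely many orbits. Let $Y$ be its smallest $G$-stable open subset containing $q(X)$. An equivariant invariant map $X\to Z$ induces an equivariant rational map from $\Proj R^H$ to $Z$. Its domain of definition is $G$-stable and contains $q(X)$, hence it contains $Y$. This proves the universal property of $q\colon X\to Y$. Finally, $q(X)$ is open if and only if it equals $Y$. So the last assertion follows from Theorem 2. \epf

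\section{Examples}

In this section $H$ is trivial. We begin with a toric threefold on which every map to a projective space contracts certain divisors. The cyclic inequalities below are modelled on those of \cite[Example 3.1]{AH1}. In $\ZZ^3$ consider
$$w_1:=(1,2,5),\qquad w_2:=(5,1,2),\qquad w_3:=(2,5,1).$$
The cones $\tau_i:=\cone(e_i,w_i)$ are regular, lie in $\sigma:=\cone(e_1,e_2,e_3)$ and are permuted by the cyclic shift of coordinates. We have $5v_2=2v_3$ for $v\in\tau_1$ and $2v_2\ge v_3$ for $v\in\tau_2$, from which $\tau_1\cap\tau_2=\{0\}$ follows. So the $\tau_i$ are the maximal cones of a fan $\Delta$, and there is a birational toric morphism $X_\Delta\to X_\sigma=\CC^3$.

\begin{lemma}\label{lock}
If a rational map $f$ from $X_\Delta$ to $\PP_m$ is regular at some point of each one-dimensional orbit, then it is regular at the origin as a rational map on $\CC^3$.
\end{lemma}

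\pf Write $f=[s_0,\ldots,s_m]$ with Laurent polynomials having no common factor. Let $A$ be the set of their exponents, and consider the concave function $\psi(v):=\min_{u\in A}u(v)$. After multiplication by a monomial, the $s_j$ are regular and without common factor on $X_{\tau_i}\cong\CC^2\times\CC^*$. By assumption, they then do not all vanish on the closed orbit. Hence $\psi$ is linear on $\tau_i$.

Let $\ell$ be the linear form agreeing with $\psi$ at $e_1,e_2,e_3$, and set $\varphi:=\psi-\ell$. Then $\varphi\ge0$ on $\sigma$. With indices modulo three we have $w_i+9e_i=2w_{i+1}+e_{i+2}$, and therefore
$$\varphi(w_i)=\varphi(w_i+9e_i)\ge2\varphi(w_{i+1}).$$
So $\varphi(w_1)\ge8\varphi(w_1)$, and $\varphi$ vanishes at the interior point $w_1$ of $\sigma$. By concavity it vanishes on $\sigma$. Thus $\ell\in A$, and $u\ge\ell$ holds on $\sigma$ for all $u\in A$. After division by the monomial with exponent $\ell$, the $s_j$ are polynomials, and one of them has a non-zero constant term. \epf

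Our first example shows that Theorem 1 fails without condition (b).

\begin{example}\label{square}
Set $e_4:=e_1-e_2+e_3$ and $\sigma':=\cone(e_1,\ldots,e_4)$. Adding the proper faces of $\sigma'$ to $\Delta$ gives a regular fan. Let $X$ be the associated toric variety. The toric morphism $q\colon X\to X_{\sigma'}$ is surjective, and it is an isomorphism away from the fixed point of $X_{\sigma'}$. Its fibre over that point is the fibre of $X_\Delta\to\CC^3$ over the origin. So $q$ satisfies (a) by Lemma~\ref{lock}, and hence (G1) and (G2).

If $X$ had a quasi-projective reduction, it would be $q$, because the second half of the proof of Theorem 2 uses only (G1) and (G2). But $X$ maps to the quasi-projective toric variety with maximal cones $\sigma$ and $\cone(e_1,e_3,e_4)$, and this map does not factor through $q$. \quad$\diamondsuit$
\end{example}

Every quasi-projective reduction is a weak reduction. We use the following obstruction to the existence of the latter:

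\begin{lemma}\label{obstruction}
Let $D\subset X^\nu$ be a prime divisor that is contracted to a point by every regular map from $X$ to a projective space. Suppose that $\cO(X)$ has an infinite-dimensional subspace whose non-zero elements vanish to order exactly one along $D$. Then $X$ has no weak reduction.
\end{lemma}

\pf Let $q\colon X\to Y$ be a weak reduction and $y\in Y$ the image of $D$. Then $\cO(X)\subset q^*\cO_{Y,y}$. The elements of $q^*\mathfrak m_y^2$ vanish to order at least two along $D$. So the given subspace embeds into the finite-dimensional space $\cO_{Y,y}/\mathfrak m_y^2$, a contradiction. \epf

\begin{example}\label{surface}
{\it A non-normal surface without quasi-projective reduction.} Let $C\subset\CC^2$ be a smooth cubic with Weierstrass equation $F(x,y)=0$. Take the point $o$ at infinity as the origin of $\ov C$, and let $a\in C$ be a point of infinite order. The involution $c\mapsto a-c$ of $\ov C$ has quotient $\PP_1$ and preserves $D:=C\setminus\{a\}$. Let $X$ be obtained from $X^\nu:=\CC^2\setminus\{a\}$ by pinching $D$ to its quotient. As $X^\nu$ is quasi-projective, $X$ exists as a variety \cite[Th\'eor\`eme 5.4]{Fe}. Its functions are those on $X^\nu$ whose restriction to $D$ is invariant under the involution.

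A regular map $f\colon X\to\PP_m$ is given by polynomials having no common zero except possibly $a$. The induced map on $\ov C$ factors through a map $\PP_1\to\PP_m$, say of degree $k$. So the divisor on $\ov C$ of a general linear combination of the polynomials is the sum of $k$ fibres of $\ov C\to\PP_1$, of $l\ge0$ times the point $a$, and of a multiple of $o$. Adding up in the group $\ov C$ gives $(k+l)a=0$. Hence $k=0$, and $f$ contracts $D$. Now Lemma~\ref{obstruction} applies with the subspace $F\cdot\CC[x]$. \quad$\diamondsuit$
\end{example}

The last example combines Lemma~\ref{lock} with Zariski's example of a section ring that is not finitely generated, see \cite{Za2} and \cite[2.3.A]{La}. By Theorem 3, its dimension is minimal among normal varieties.

\begin{example}\label{threefold}
{\it A smooth rational threefold without weak reduction.} Let $T_2\subset\PP_2$ be the standard torus and $C\subset\PP_2$ a smooth cubic. Choose distinct points $p_1,\ldots,p_{12}\in C\cap T_2$ such that $\cO_C(4)(-\sum p_i)$ has infinite order. Let $S$ be the blow-up of $\PP_2$ in these points, with exceptional curves $E_i$. Denote the strict transform of the cubic again by $C$ and the pullback of a line by $\lambda$. Set
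$$L:=\cO_S\Bigl(4\lambda-\sum E_i\Bigr)\cong\cO_S(\lambda+C).$$
Then $L|_C$ has degree zero and infinite order, and $L$ is nef. The canonical class of $S$ is $-C$, and $L^k(-C)\cong L^{k-1}(\lambda)$ is nef and big for $k\ge1$. So the Kawamata--Viehweg theorem gives $H^1(S,L^k(-2C))=0$. Since $L^k(-C)$ has degree three on $C$, there is for each $k\ge1$ a section $s_k$ of $L^k$ vanishing to order exactly one along $C$.

Let $V$ be the total space of $L^{-1}$ and $V_0$ that of $\cO_{\PP_2}(-4)$. They agree over $\PP_2\setminus\{p_1,\ldots,p_{12}\}$. Let the group $\mu_4$ of fourth roots of unity act on $\CC^3$ by scalars. Contracting the zero section of $V_0$ yields $\CC^3/\mu_4$. Let $T$ be the torus of this quotient, and $\Phi\subset T$ the union of the fibres of $T\to T_2$ over the $p_i$.

The monomial $z^2/y^5$ is a unit of degree $-3$ on $X_{\tau_1}$. By symmetry, it follows that $\mu_4$ acts freely on $X_\Delta$. So $X_\Delta/\mu_4$ is smooth. The monomial $xz/y^2$ is a unit on $T_2$; on $X_{\tau_1}$ it is regular and vanishes outside the torus. Again by symmetry, the graph of $T\to T_2$ is therefore closed in $(X_\Delta/\mu_4)\times T_2$. In particular, $\Phi$ is closed in $X_\Delta/\mu_4$. Let
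$$X_1:=(X_\Delta/\mu_4)\setminus\Phi,\qquad X_2:=\hbox{the part of $V$ lying over $T_2$},$$
and glue $X_1$ and $X_2$ along $T\setminus\Phi$ to obtain $X$. Since the above graph is closed, the closure of the diagonal $T\setminus\Phi$ in $X_1\times X_2$ lies in $(T\setminus\Phi)\times X_2$, where the diagonal is closed. So $X$ is separated. It is a smooth rational threefold.

Let $f\colon X\to\PP_m$ be regular. By Lemma~\ref{lock}, the corresponding rational map is regular at the vertex of $\CC^3/\mu_4$. Hence it is regular near the zero section of $V_0$ and constant on it. Moreover, the curves $E_i$ of the zero section $S\subset V$ lie in $X_2$. So, as a rational map on $V$, the map $f$ is regular near $S$ and constant on $S$.

Now restrict affine coordinates of $f$ to the surface $V|_C$ and expand them along its zero section. The coefficients of order $k\ge1$ are sections of $L^k|_C$ and hence vanish. Thus $f$ contracts the prime divisor $D\subset X$ defined as the closure of $X_2\cap V|_C$.

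Finally, $s_k$ is a regular function on $V$. Being a form of degree $4k$, it is also regular on $\CC^3/\mu_4$. Hence $s_k\in\cO(X)$. The $s_k$ have different degrees along the fibres of $V\to S$, so every non-trivial linear combination of them vanishes to order exactly one along $D$. By Lemma~\ref{obstruction}, the threefold $X$ has no weak reduction. \quad$\diamondsuit$
\end{example}

\begin{thebibliography}{99}
\small

\bibitem{AH1} A. A'Campo-Neuen, J. Hausen: Quasi-projective reduction of toric varieties. Math. Z. {\bf 233} (2000); arXiv:math/9805118.

\bibitem{AH2} A. A'Campo-Neuen, J. Hausen: Examples and counterexamples for existence of categorical quotients. J. Algebra {\bf 231} (2000); arXiv:math/0002096.

\bibitem{AH3} A. A'Campo-Neuen, J. Hausen: Quotients of divisorial toric varieties. Michigan Math. J. {\bf 50} (2002); arXiv:math/0001131.

\bibitem{ACH} I. V. Arzhantsev, D. Celik, J. Hausen: Factorial algebraic group actions and categorical quotients. J. Algebra {\bf 387} (2013); arXiv:0908.0443.

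\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven: Compact Complex Surfaces. Second edition, Springer, 2004.

\bibitem{BB} A. Bia\l ynicki-Birula: Categorical quotients. J. Algebra {\bf 239} (2001), 35--55.

\bibitem{Fe} D. Ferrand: Conducteur, descente et pincement. Bull. Soc. Math. France {\bf 131} (2003), 553--585.

\bibitem{Kn} F. Knop: \"Uber Hilberts vierzehntes Problem f\"ur Variet\"aten mit Kompliziertheit eins. Math. Z. {\bf 213} (1993), 33--36.

\bibitem{KKLV} F. Knop, H. Kraft, D. Luna, T. Vust: Local properties of algebraic group actions. In: Algebraische Transformationsgruppen und Invariantentheorie, DMV Seminar {\bf 13}, Birkh\"auser, 1989, 63--75.

\bibitem{KM} J. Koll\'ar, S. Mori: Birational Geometry of Algebraic Varieties. Cambridge University Press, 1998.

\bibitem{La} R. Lazarsfeld: Positivity in Algebraic Geometry I. Springer, 2004.

\bibitem{We} C. Weibel: Homotopy algebraic $K$-theory. Contemp. Math. {\bf 83} (1989), 461--488.

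\bibitem{Za1} O. Zariski: Interpr\'etations alg\'ebrico-g\'eom\'etriques du quatorzi\`eme probl\`eme de Hilbert. Bull. Sci. Math. {\bf 78} (1954), 155--168.

\bibitem{Za2} O. Zariski: The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface. Ann. of Math. {\bf 76} (1962), 560--615.

\end{thebibliography}

\end{document}
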